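\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}

\title{The reverse Faber--Krahn inequality for convex domains
at small negative Robin parameter: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gavitone, Krej\v{c}i\v{r}\'{\i}k and Paoli recently showed that, among convex
domains of a given volume in any dimension, the ball has the largest first Robin
eigenvalue whenever the boundary parameter is negative and small enough.
We give a short proof of their theorem. It uses a single trial function, namely
the eigenfunction of the ball of equal volume, written in terms of the distance
to the boundary. Spherical shells, perturbation theory and the distinction of
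cases are not needed. The proof also yields an explicit range of parameters and
a remainder proportional to the isoperimetric deficit.
\end{abstract}

%---------------------%
\section{Introduction}
%---------------------%

A membrane of prescribed area with a fixed rim vibrates most slowly when it is
round. This prediction of Rayleigh's became the Faber--Krahn inequality for the
Dirichlet Laplacian. Its counterpart for Robin boundary conditions concerns the
problem
\begin{equation}\label{problem}
\left\{
\begin{aligned}
  -\Delta u &=\lambda u && \mbox{in} \quad \Omega \,, \\
  \frac{\partial u}{\partial n} + \alpha u &=0 && \mbox{on} \quad \partial\Omega \,,
\end{aligned}
\right.
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\Real^d$ with outer unit normal~$n$,
where $\alpha\in\Real$. The lowest eigenvalue is
\begin{equation}\label{rayleigh}
  \lambda_1^\alpha(\Omega)
  =\min_{0\neq u\in W^{1,2}(\Omega)}
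  \frac{\int_\Omega|\nabla u|^2+\alpha\int_{\partial\Omega}u^2}{\int_\Omega u^2}\,.
\end{equation}
We write $|\Omega|$ for the volume, $|\partial\Omega|$ for the perimeter, and
$B_r$ for the open ball of radius~$r$ about the origin.

For $\alpha>0$, the ball minimises $\lambda_1^\alpha$ at fixed volume, by the
theorems of Bossel~\cite{Bossel} and Daners~\cite{Daners}.

For $\alpha<0$, Bareket~\cite{Bareket} conjectured in 1977 that the disk is a
maximiser instead. Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite{FK} found that
spherical shells beat the ball when $|\alpha|$ is large, but confirmed the
conjecture in the plane for $|\alpha|$ below a threshold determined by the area.
Dai, Sun and Zhang~\cite{DSZ} have now located the optimal planar threshold by a
computer-assisted argument. Antunes, Freitas and
Krej\v{c}i\v{r}\'{\i}k~\cite{AFK} conjectured that such a threshold exists in
every dimension, and for convex domains this was proved in 2026 by Gavitone,
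Krej\v{c}i\v{r}\'{\i}k and Paoli~\cite[Thm.~1]{GKP}. If the perimeter is fixed
rather than the volume, the ball is a maximiser for every $\alpha<0$; see
\cite{AFK} for planar, \cite{BFNT,AGM} for convex and \cite{Zhao} for general
Lipschitz domains.

The purpose of this note is to give a simpler proof of the theorem
of~\cite{GKP}. We obtain it in the following explicit form.

\begin{Theorem}\label{Thm.main}
Let $\Omega\subset\Real^d$, $d\geq1$, be a bounded convex domain. Define $R$ by
$|B_R|=|\Omega|$, and let $\delta:=|\partial\Omega|-|\partial B_R|\geq0$ be the
isoperimetric deficit. Then, with $\alpha_0:=-1/(dR)$,
\begin{equation}\label{main}
  \forall\alpha\in[\alpha_0,0]\,,\qquad
  \lambda_1^\alpha(\Omega)
  \leq\lambda_1^\alpha(B_R)-\frac{|\alpha|\,\delta}{3\,|\Omega|}
  \leq\lambda_1^\alpha(B_R)\,.
\end{equation}
\end{Theorem}

The number $\alpha_0$ depends on $|\Omega|$ and $d$ only, as in~\cite{GKP}.
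We do not claim that it is optimal.

The proof in~\cite{GKP} has two stages. First, $\Omega$ is compared with a
spherical shell carrying Neumann--Robin boundary conditions, by means of
differential inequalities for the perimeters and volumes of level sets. Then the
shell is compared with~$B_R$. This takes a second trial function, perturbation
theory in~$\alpha$, and separate arguments for small and large holes.

We compare $\Omega$ with $B_R$ directly. Let $\rho$ be the distance to
$\partial\Omega$, let $\Omega_t:=\{x\in\Omega:\rho(x)>t\}$, and let $\phi(|x|)$
be the first eigenfunction of~$B_R$. Our trial function is $\phi(R-\rho)$. Its
level sets may have larger area than the corresponding spheres, but the excess
never exceeds the deficit.

\begin{Lemma}\label{Lem.parallel}
Let $\Omega$, $R$ and $\delta$ be as in Theorem~\ref{Thm.main}, with $d\geq2$.
Then
\begin{equation}\label{excess}
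  \forall t\in(0,R)\,,\qquad
  |\partial\Omega_t|-|\partial B_{R-t}|\leq\delta\,.
\end{equation}
\end{Lemma}

The excess costs at most a constant times $\alpha^2\delta$ in the interior,
whereas the boundary term gains $|\alpha|\,\delta$. Both are linear in~$\delta$,
so one smallness condition on~$\alpha$ serves all convex domains, whether close
to the ball or far from it.

Several ingredients are borrowed. Trial functions depending on~$\rho$ belong to
the method of parallel coordinates of Payne and Weinberger~\cite{PW}, adapted to
negative~$\alpha$ in~\cite{FK,AFK,BFNT}. Lemma~\ref{Lem.parallel} is a
consequence of the known bound~\eqref{nagy} below, due to Sz.-Nagy~\cite{Nagy}
in the plane; for convex sets in higher dimensions see~\cite{BFNT,AG}. We reprove
that bound by a Brunn--Minkowski argument, which also appears, for capacities,
in~\cite[Prop.~2.4]{Zhao}. Shifting the quadratic form by the eigenvalue of the
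ball and splitting off a constant from the energy density are devices used
in~\cite[Sec.~2.1]{DSZ} and~\cite[Sec.~3]{Zhao}. Our estimates of~$\phi$ are
variants of~\cite[Prop.~2]{GKP}. These works transplant to~$\Omega$ the
eigenfunction of a shell or of the ball of equal \emph{perimeter}. The
simplification here comes from transplanting that of the ball of equal
\emph{volume} and paying for the error with~\eqref{excess}.

Section~\ref{Sec.pre} collects the textbook facts on convex sets that we use,
together with one estimate for the ball. Section~\ref{Sec.proofs} contains the
proofs of Lemma~\ref{Lem.parallel} and Theorem~\ref{Thm.main}.

%-----------------------%
\section{Preliminaries}\label{Sec.pre}
%-----------------------%

Throughout this section, $d\geq2$.

\subsection{Elements of convex analysis}

Our reference is~\cite{Schneider}. The perimeter of bounded convex domains is
monotone under inclusion. Moreover, for any such domain~$K$ and $s,t>0$,
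\begin{equation}\label{BM}
  |\partial K|=|\partial B_s|
  \qquad\Longrightarrow\qquad
  |\partial(K+B_t)|\geq|\partial B_{s+t}|\,.
\end{equation}
This is the Brunn--Minkowski inequality for surface area
\cite[Thm.~7.4.5]{Schneider} with one summand a ball. It can also be read off
from the two classical facts on quermassintegrals~$W_j$ used in~\cite{GKP}:
Steiner's formula gives
$|\partial(K+B_t)|=d\sum_{j=0}^{d-1}\binom{d-1}{j}W_{j+1}(K)\,t^j$, and the
Aleksandrov--Fenchel inequalities give $W_{j+1}(K)\geq|B_1|\,s^{d-1-j}$.

If $\Omega$ is a bounded convex domain, then $\rho$ is concave and Lipschitz
in~$\Omega$, with $|\nabla\rho|=1$ almost everywhere. By concavity, $\Omega_t$ is
convex, and $\{\rho=t\}=\partial\Omega_t$ for every positive $t\neq\max\rho$.
If $|\Omega|=|B_R|$, then $\rho\leq R$, since $\Omega$ contains no ball larger
than~$B_R$. The coarea formula therefore reads
\begin{equation}\label{coarea}
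  \int_\Omega h(\rho(x))\,\der x=\int_0^R h(t)\,|\partial\Omega_t|\,\der t
  \qquad\mbox{for}\quad h\in C([0,R])\,,
\end{equation}
where $|\partial\Omega_t|=0$ if $\Omega_t$ is empty.

\subsection{Balls}

Let $\alpha<0$. A constant trial function in~\eqref{rayleigh} shows that
$\lambda_1^\alpha(B_1)=-k^2$ for some $k>0$. This eigenvalue is simple, so its
positive eigenfunction is radial. We write it as $\phi(|x|)$ and normalise it by
$\phi(1)=1$, so that $\phi'(1)=|\alpha|$. Put
\[
  m:=\phi(0)>0\,,\qquad
  g(r):=\phi'(r)^2+k^2\bigl(\phi(r)^2-m^2\bigr)\,.
\]

\begin{Proposition}\label{Prop.ball}
If $-1/d\leq\alpha<0$, then $\phi$ is increasing and
$0\leq g(r)\leq2\,|\alpha|\,r^2$ on $[0,1]$.
\end{Proposition}

\begin{proof}
The regular radial solution of $\Delta\phi=k^2\phi$ is the power series
\[
  \phi(r)=\sum_{j=0}^\infty a_j\,r^{2j}\,,\qquad
  a_0=m\,,\qquad a_j=\frac{k^2\,a_{j-1}}{2j\,(2j+d-2)}>0\,.
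\]
Hence $\phi'(r)/r$ increases on $[0,1]$ from $2a_1=k^2m/d$ to
$\phi'(1)=|\alpha|$. Consequently,
\[
  k^2m\leq d\,|\alpha|\leq1\,,\qquad
  0\leq\phi'(r)\leq|\alpha|\,r\,,\qquad
  0\leq\phi(r)-m\leq\tfrac12\,|\alpha|\,r^2\,.
\]
As $|\alpha|\leq\frac12$, the last bound at $r=1$ gives $m\geq\frac34$, and then
the first gives $k^2\leq\frac43$. Since $\phi+m\leq2$, we conclude that
$0\leq g(r)\leq(|\alpha|+k^2)\,|\alpha|\,r^2\leq2\,|\alpha|\,r^2$.
\end{proof}

%----------------%
\section{Proofs}\label{Sec.proofs}
%----------------%

\subsection{Proof of Lemma~\ref{Lem.parallel}}

We may assume that $\Omega_t$ is not empty. Define $L$ and $s$ by
$|\partial B_L|=|\partial\Omega|$ and $|\partial B_s|=|\partial\Omega_t|$.
Since $\Omega_t+B_t\subset\Omega$, inequality~\eqref{BM} and the monotonicity of
the perimeter give
$|\partial B_{s+t}|\leq|\partial(\Omega_t+B_t)|\leq|\partial B_L|$.
Thus $s\leq L-t$, that is,
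\begin{equation}\label{nagy}
  |\partial\Omega_t|\leq|\partial B_{L-t}|\,.
\end{equation}
The isoperimetric inequality says that $L\geq R$, so
$t\mapsto(L-t)^{d-1}-(R-t)^{d-1}$ is non-increasing on $[0,R]$. Therefore
$|\partial B_{L-t}|-|\partial B_{R-t}|\leq|\partial B_L|-|\partial B_R|=\delta$,
and~\eqref{excess} follows.
\qed

\subsection{Proof of Theorem~\ref{Thm.main}}

If $d=1$, then $\Omega$ is a translate of~$B_R$. If $\alpha=0$, both eigenvalues
vanish. So let $d\geq2$ and $\alpha<0$. By the scaling
$\lambda_1^\alpha(\Omega)=R^{-2}\lambda_1^{R\alpha}(R^{-1}\Omega)$, which
preserves~\eqref{main}, we may assume that $R=1$ and $|\alpha|\leq1/d$.

Set $u:=\phi(1-\rho)$. This function is Lipschitz, satisfies $0<u\leq1$, and
equals~$1$ on~$\partial\Omega$. Almost everywhere in~$\Omega$,
$|\nabla u|^2+k^2u^2=k^2m^2+g(1-\rho)$. Hence, by~\eqref{coarea},
\begin{equation}\label{form}
  Q:=\int_\Omega\bigl(|\nabla u|^2+k^2u^2\bigr)+\alpha\int_{\partial\Omega}u^2
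  =k^2m^2\,|\Omega|+\int_0^1g(1-t)\,|\partial\Omega_t|\,\der t
  -|\alpha|\,|\partial\Omega|\,.
\end{equation}
When $\Omega=B_1$, the function $u$ is the eigenfunction with eigenvalue $-k^2$,
and the same formula becomes
\begin{equation}\label{form.ball}
  0=k^2m^2\,|B_1|+\int_0^1g(1-t)\,|\partial B_{1-t}|\,\der t
  -|\alpha|\,|\partial B_1|\,.
\end{equation}
Subtract~\eqref{form.ball} from~\eqref{form}. The volume terms cancel, and
Lemma~\ref{Lem.parallel} and Proposition~\ref{Prop.ball} yield
\[
  Q=\int_0^1g(1-t)\,\bigl(|\partial\Omega_t|-|\partial B_{1-t}|\bigr)\,\der t
  -|\alpha|\,\delta
  \leq\delta\left(\int_0^1g(r)\,\der r-|\alpha|\right)
  \leq-\frac{|\alpha|\,\delta}{3}\,.
\]
Finally, $0<\int_\Omega u^2\leq|\Omega|$, so~\eqref{rayleigh} gives
\[
  \lambda_1^\alpha(\Omega)-\lambda_1^\alpha(B_1)
  =\lambda_1^\alpha(\Omega)+k^2
  \leq\frac{Q}{\int_\Omega u^2}
  \leq-\frac{|\alpha|\,\delta}{3\,|\Omega|}\leq0\,,
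\]
which is~\eqref{main}.
\qed

%--------------%
% BIBLIOGRAPHY %
%--------------%
\begin{thebibliography}{99}

\bibitem{AGM}
V.~Amato, A.~Gentile and A.~L. Masiello,
\emph{Estimates for Robin $p$-Laplacian eigenvalues of convex sets with
prescribed perimeter}, J. Math. Anal. Appl. \textbf{533} (2024), 128002.

\bibitem{AG}
T.~V. Anoop and M.~Ghosh,
\emph{Reverse Faber--Krahn inequalities for Zaremba problems},
arXiv:2205.12717 (2022).

\bibitem{AFK}
P.~R.~S. Antunes, P.~Freitas and D.~Krej\v{c}i\v{r}\'{\i}k,
\emph{Bounds and extremal domains for Robin eigenvalues with negative boundary
parameter}, Adv. Calc. Var. \textbf{10} (2017), 357--379.

\bibitem{Bareket}
M.~Bareket,
\emph{On an isoperimetric inequality for the first eigenvalue of a boundary
value problem}, SIAM J. Math. Anal. \textbf{8} (1977), 280--287.

\bibitem{Bossel}
M.-H. Bossel,
\emph{Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de
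Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 47--50.

\bibitem{BFNT}
D.~Bucur, V.~Ferone, C.~Nitsch and C.~Trombetti,
\emph{A sharp estimate for the first Robin--Laplacian eigenvalue with negative
boundary parameter}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.
\textbf{30} (2019), 665--676.

\bibitem{DSZ}
G.~Dai, Y.~Sun and Y.~Zhang,
\emph{The sharp planar threshold in Bareket's conjecture},
arXiv:2612.09325 (2026).

\bibitem{Daners}
D.~Daners,
\emph{A Faber--Krahn inequality for Robin problems in any space dimension},
Math. Ann. \textbf{335} (2006), 767--785.

\bibitem{FK}
P.~Freitas and D.~Krej\v{c}i\v{r}\'{\i}k,
\emph{The first Robin eigenvalue with negative boundary parameter},
Adv. Math. \textbf{280} (2015), 322--339.

\bibitem{GKP}
N.~Gavitone, D.~Krej\v{c}i\v{r}\'{\i}k and G.~Paoli,
\emph{A reverse Faber--Krahn inequality for the Robin Laplacian with negative
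boundary parameter: small coupling in all dimensions},
arXiv:2606.24341 (2026).

\bibitem{PW}
L.~E. Payne and H.~F. Weinberger,
\emph{Some isoperimetric inequalities for membrane frequencies and torsional
rigidity}, J. Math. Anal. Appl. \textbf{2} (1961), 210--216.

\bibitem{Schneider}
R.~Schneider,
\emph{Convex bodies: the Brunn--Minkowski theory}, second expanded edition,
Cambridge University Press, Cambridge, 2014.

\bibitem{Nagy}
B.~Sz.-Nagy,
\emph{\"Uber Parallelmengen nichtkonvexer ebener Bereiche},
Acta Sci. Math. (Szeged) \textbf{20} (1959), 36--47.

\bibitem{Zhao}
L.~Zhao,
\emph{An isoperimetric inequality for the first Robin eigenvalue with a negative
boundary parameter}, arXiv:2612.01460 (2026).

\end{thebibliography}

\end{document}
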